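\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PR}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\W}{\widetilde{\mathcal W}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{An Arrhenius law for exponential random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the metastable time scales of the Glauber dynamics for every dense exponential random graph model, at all parameter values and with interactions of any sign. On $n$ vertices, the $k$th relaxation time is $\exp(\Gamma_kn^2+O(n\log n))$, where $\Gamma_1\ge\Gamma_2\ge\cdots$ are the depths of the secondary wells of the Chatterjee--Diaconis functional on graphon space. The order of the error term is optimal. In particular, the mixing time is either $\exp(\Theta(n^2))$ or at most $\exp(O(n\log n))$. For the repulsive edge-triangle model we compute all the depths up to a bounded error. The deep wells are indexed by Tur\'an graphons, and the barriers between them are the arcs of the Razborov curve.
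\end{abstract}

\section{Introduction}

Statistical work with large networks depends heavily on simulation. For most models with dependent edges the likelihood cannot be evaluated, so estimates and tests are computed from the output of a Markov chain. Their reliability depends on how long the chain takes to reach equilibrium and on the states in which it can become trapped along the way.

This problem is especially serious for exponential random graph models. Let $\cG_n$ be the set of simple graphs on $n$ labeled vertices. Fix finite simple graphs $H_1,\dots,H_p$, not necessarily connected, and $\beta\in\mathbb R^p$. With $t(H,G)$ the homomorphism density of $H$ in $G$, the model is
\begin{equation}\label{model}
\PR_{n,\beta}(G)=\exp\big(n^2(T(G)-\psi_n(\beta))\big),\qquad T(G)=\sum_{i=1}^p\beta_it(H_i,G),
\end{equation}
where $\psi_n(\beta)$ is the normalizing constant. The standard sampler is the Glauber dynamics, which resamples one pair of vertices at a time.

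Chatterjee and Diaconis \cite{CD} showed that the equilibrium behavior of \eqref{model} is governed by the maximizers of a free energy functional $F$ on graphons. When the interactions are attractive, these maximizers are constant, so negative parameters are needed to produce any other large scale structure. Yin, Rinaldo and Fadnavis \cite{YRF} showed that the repulsive edge-triangle model passes through an infinite sequence of Tur\'an graphons as its parameters diverge along lines of varying slope. They also observed that local Markov chains have great difficulty finding these states.

Rigorous results on the dynamics mostly concern attractive models. Bhamidi, Bresler and Sly \cite{BBS} proved that their mixing time is $\Theta(n^2\log n)$ at high temperature and $e^{\Omega(n)}$ at low temperature. Bresler, Nagaraj and Nichani \cite{BNN} proved rapid mixing from suitable initial laws and found traps created by a single vertex; see also \cite{Win}. These arguments use monotonicity. For weak interactions there are perturbative results, such as \cite{Sin}. The theory of nonlinear large deviations \cite{CDe,EG} applies to all signs and strengths, but it describes the equilibrium measure rather than the dynamics.

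It is natural to ask whether $F$ also determines the speed of the chain. A barrier in $F$ gives a bottleneck, by the large deviation principle. The difficulty lies in the converse. The functional ignores vertex labels and all changes to $o(n^2)$ edges, so it could miss other obstructions. We show that all such obstructions together contribute at most a factor $\exp(O(n\log n))$. Our contributions are as follows.

First, we attach to $F$ a sequence of well depths $\Gamma_1\ge\Gamma_2\ge\cdots\ge0$ and prove that the $k$th nonzero eigenvalue of the dynamics and its mixing time satisfy
\[
\log(1/\lambda_k)=\Gamma_kn^2+O(n\log n),\qquad \log t_{\rm mix}=\Gamma_1n^2+O(n\log n).
\]
This is Theorem \ref{main}. It makes no assumption on the graphs $H_i$, on the signs of the parameters, or on the critical points of $F$. We also show that the order of the error cannot be improved.

We then evaluate the depths for the edge-triangle model along the lines studied in \cite{YRF}. The quantization found there extends to the metastable states. Each slope determines an explicit interval of Tur\'an graphons that trap the chain, and the depth of each trap is given to leading order by a cubic polynomial in the slope.

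Laws of this type are classical for a fixed finite or finite-dimensional landscape as the temperature tends to zero \cite{HS,BEGK}, and \cite{LNV} expresses them through persistent homology. Here the temperature is fixed and the landscape is infinite-dimensional. The main ingredient of our analysis is that the approximate critical points of the free energy on $n$ vertices form a set of effective dimension $O(n)$, although there are $\binom n2$ variables.

Section \ref{back} collects the background. Section \ref{var} defines the depths and computes them for the edge-triangle model. Section \ref{fin} states the results on the dynamics, and Section \ref{disc} discusses what remains open. All proofs are in Section \ref{proofs}.

\section{Background}\label{back}

\subsection{Graph limits and the free energy}

A graphon is a symmetric measurable function $f:[0,1]^2\to[0,1]$. We write $(\W,\delta_\square)$ for the space of graphons with the cut distance, after identifying graphons at distance zero. This space is compact and connected, and each $t(H,\cdot)$ is Lipschitz on it \cite{Lov}. Put
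\[
F(f)=T(f)-\iint I(f),\qquad I(u)=\tfrac12u\log u+\tfrac12(1-u)\log(1-u).
\]
The functional $F$ is bounded and upper semicontinuous on $\W$ \cite{CV}. By \cite[Theorems 3.1 and 3.2]{CD}, $\psi_n(\beta)\to\max F$, and the distance from a graph drawn from \eqref{model} to the set of maximizers tends to zero in probability. Since $I$ is convex and $T$ is Lipschitz in the cut norm,
\begin{equation}\label{cutseg}
F((1-s)f+sf')\ge\min\{F(f),F(f')\}-C\|f-f'\|_\square,\qquad 0\le s\le1.
\end{equation}

Let $\cM_n$ be the set of symmetric $n\times n$ matrices with entries in $[0,1]$ and zero diagonal, so that $\cG_n\subset\cM_n$. Each $M\in\cM_n$ defines a step graphon $f^M$ on $n$ intervals of equal length. For $x\in[0,1]^n$, let $f[x]\in\cM_n$ have off-diagonal entries $f(x_i,x_j)$. The sampling lemma \cite[Lemma 10.16]{Lov} states that for every $f$ and uniformly distributed $x$,
\begin{equation}\label{sampling}
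\PR\big(\delta_\square(f^{f[x]},f)>20/\sqrt{\log n}\big)\le\exp(-n/(2\log n)).
\end{equation}

\subsection{Glauber dynamics}

Write $\mu=\PR_{n,\beta}$ and $N=\binom n2$. For a pair $e$ and a function $g$ on $\cG_n$, let $\partial_eg(G)=g(G+e)-g(G-e)$. Let $p_e(G)$ be the conditional probability under $\mu$ that $e$ is an edge, given the rest of $G$. In continuous time, each pair is resampled from this conditional law at rate one. The Dirichlet form is
\[
\cE(g)=\sum_e\E_\mu\big[p_e(1-p_e)(\partial_eg)^2\big],
\]
and we denote its eigenvalues on $L^2(\mu)$ by $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\le N$. In discrete time, one uniformly chosen pair is resampled at each step. The worst-case total variation mixing time of that chain satisfies
\begin{equation}\label{mix}
(N/\lambda_1-1)\log2\le t_{\rm mix}\le\big\lceil(N/\lambda_1)\log(4/\min\mu)\big\rceil
\end{equation}
by \cite[Chapter 12]{LP}, and here $\log(1/\min\mu)=O(n^2)$.

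\subsection{Geometry of the edge-triangle model}

The edge-triangle model has $T=\beta_1t(K_2,\cdot)+\beta_2t(K_3,\cdot)$. Let $f^{K_r}$ be the Tur\'an graphon with $r$ equal classes. For $0\le q<1$, let $f_q$ be the complete multipartite graphon of edge density $q$ whose classes are equal, except possibly for one smaller class, and let $f_1\equiv1$. The curve $q\mapsto f_q$ is continuous in $\W$ and passes through every $f^{K_r}$. Razborov \cite{Raz} proved that $f_q$ minimizes the triangle density among graphons of edge density $q$.

Along the line $\beta_1=a\beta_2+b$ with $-3<a<0$ and $\beta_2\to-\infty$, the maximizers of $F$ approach Tur\'an graphons \cite{YRF}. The number of classes jumps from $j+1$ to $j+2$ at the critical slope
\[
a_j=-\frac{j(3j+5)}{(j+1)(j+2)},\qquad j\ge1.
\]

\section{Variational analysis}\label{var}

\subsection{Wells and their depths}

We use the word ``well'' even though $F$ is being maximized.

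\begin{definition}
For $\gamma>0$, the $\gamma$-well of $f\in\W$ is the connected component of $\{F\ge F(f)-\gamma\}$ that contains $f$. For $k\ge1$, let $\Gamma_k=\Gamma_k(F)$ be the supremum of those $\gamma$ for which there are $k+1$ pairwise disjoint $\gamma$-wells, and let $\Gamma_k=0$ if there is no such $\gamma$.
\end{definition}

The definition applies to any bounded function on a connected space. For a function of one variable with finitely many local maxima, $\Gamma_k$ is the $k$th largest of the descents needed to move from a local maximum to a higher one, with ties broken arbitrarily.

\begin{proposition}\label{basic}
\begin{enumerate}
\item For bounded $F$ and $F'$, we have $|\Gamma_k(F)-\Gamma_k(F')|\le\sup(F-F')-\inf(F-F')$. In particular, $\Gamma_k$ is a Lipschitz function of $\beta$.
\item For the model \eqref{model}, $\Gamma_1>0$ if and only if some superlevel set $\{F\ge\ell\}$ is disconnected.
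\end{enumerate}
\end{proposition}

\subsection{Quantization of the wells of the edge-triangle model}

For $-3<a<0$, put $s=1+a/3$, and let $r_*$ be the least positive integer that minimizes $2/r^2-3s/r$. The graphon $f^{K_{r_*}}$ is a ground state for the slope $a$. For each integer $r\ne r_*$ with $1/s<r<2/s$, define
\begin{equation}\label{depths}
D_r(a)=\begin{cases}
\dfrac{(rs-1)^2\,(4r-2-r(r+1)s)}{r^2(r-1)^2}&\text{if }r<r_*,\\[3mm]
\dfrac{(r-1)(2-rs)^3}{r^2(r-2)^2}&\text{if }r>r_*.
\end{cases}
\end{equation}
Let $\gamma_k(a)$ be the $k$th largest of these numbers. Set $\gamma_k(a)=0$ if there are fewer than $k$ of them, or if $a\notin(-3,0)$.

\begin{theorem}\label{quant}
Consider the edge-triangle model with $\beta_1=a\beta_2+b$ and $\beta_2<0$. For every $k\ge1$,
\[
\big|\Gamma_k-|\beta_2|\gamma_k(a)\big|\le|b|+\tfrac12\log2 .
\]
At the critical slopes,
\[
\gamma_1(a_j)=\frac{8j}{27(j+1)^2(j+2)^2}.
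\]
\end{theorem}

Thus the wells whose depth diverges along a line correspond to the Tur\'an graphons $f^{K_r}$ with $3/(3+a)<r<6/(3+a)$. There are at least two of these exactly when $-3<a<-1$ and $a\ne-3/2$. For the other slopes the depths stay bounded, but they need not vanish.

\begin{proposition}\label{broken}
In the edge-triangle model with $\beta_2<0$, if $F$ has a nonconstant maximizer, then $\Gamma_1\ge1/(8\beta_2^2)$.
\end{proposition}

\section{Finite $n$ analysis}\label{fin}

We now state the main result.

\begin{theorem}\label{main}
For every model \eqref{model}, every $\beta\in\mathbb R^p$ and every $k\ge1$, there is a constant $C$ such that, for all large $n$,
\[
\big|\log(1/\lambda_k)-\Gamma_kn^2\big|\le Cn\log n .
\]
In particular, $\log t_{\rm mix}=\Gamma_1n^2+O(n\log n)$.
\end{theorem}

With Proposition \ref{basic}, this gives a gap in the possible mixing times. It also shows that no other reversible local chain has a better exponent.

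\begin{corollary}\label{gap}
If all superlevel sets of $F$ are connected, then $t_{\rm mix}\le\exp(Cn\log n)$. Otherwise $t_{\rm mix}=\exp(\Theta(n^2))$. In the second case, every Markov chain that is reversible for $\PR_{n,\beta}$ and changes $o(n^2)$ pairs per step has spectral gap at most $\exp(-\Gamma_1n^2+o(n^2))$.
\end{corollary}

For example, no model \eqref{model} has mixing time $\exp(\Theta(n^{3/2}))$, however degenerate its critical points are. By Proposition \ref{broken}, the mixing time of the repulsive edge-triangle model is $\exp(\Theta(n^2))$ throughout its symmetry breaking region. By Theorem \ref{quant}, along the lines $\beta_1=a\beta_2+b$,
\[
\lim_{\beta_2\to-\infty}\ \lim_{n\to\infty}\frac{\log t_{\rm mix}}{|\beta_2|n^2}=\gamma_1(a).
\]
At the transition between the bipartite and tripartite ground states, this constant is $2/243$.

The logarithm in the error term is necessary.

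\begin{theorem}\label{sharp}
There is a model \eqref{model}, in which every $H_i$ is a disjoint union of edges and two-stars, such that
\[
\log(1/\lambda_1)\ge\Gamma_1n^2+\tfrac14n\log n-O(n).
\]
\end{theorem}

\section{Further discussions}\label{disc}

When $\Gamma_1=0$, Theorem \ref{main} does not decide between polynomial and exponential mixing. That question involves the behavior of single vertices \cite{BNN}, which the cut metric does not record. The example in Theorem \ref{sharp} has $\Gamma_1>0$, and we do not know whether a mixing time of order $\exp(\Theta(n\log n))$ occurs. Finally, Theorem \ref{quant} determines the depths of the edge-triangle model only up to a bounded error. Their exact evaluation at finite parameters would require locating the local maxima and mountain passes of $F$.

\section{Proofs}\label{proofs}

Constants $c,C>0$ depend only on the model and on $k$ unless indicated, and may change from line to line. We always take $n$ large.

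\subsection{Proofs of the variational results}

\begin{proof}[Proof of Proposition \ref{basic}]
Let $\delta$ be the oscillation of $F-F'$. The $(\gamma-\delta)$-well of $f$ for either function lies in its $\gamma$-well for the other. This proves part 1.

If $f$ and $f'$ have disjoint $\gamma$-wells and $F(f)\le F(f')$, then $\{F\ge F(f)-\gamma\}$ is disconnected. Conversely, suppose that $f$ and $f'$ lie in different components of $\{F\ge\ell\}$. Superlevel sets are compact, and a decreasing intersection of compact connected sets is connected. Hence $f$ and $f'$ lie in different components of $\{F\ge\ell-\gamma\}$ for some $\gamma>0$, and their $\gamma$-wells are disjoint.
\end{proof}

\begin{lemma}\label{reduce}
Let $V$ be a bounded function on $\W$, and let $q\mapsto c_q$, $0\le q\le1$, be a continuous curve in $\W$ with $t(K_2,c_q)=q$. Suppose that for each $f$ of edge density $q$, the component of $f$ in $\{V\ge V(f)\}$ contains $c_q$. Then $V$ has the same depths as the function $q\mapsto V(c_q)$.
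\end{lemma}

\begin{proof}
The edge density maps the $\gamma$-well of $c_q$ into the $\gamma$-well of $q$. Conversely, if $f$ has edge density $q$, the curve maps the $\gamma$-well of $q$ into the $\gamma$-well of $f$. So disjoint wells in either space give disjoint wells in the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Let $L=t(K_3,\cdot)+a\,t(K_2,\cdot)$. The oscillation of $F+|\beta_2|L$ is at most $|b|+\frac12\log2$. By Proposition \ref{basic}, the first assertion follows once we show that $\Gamma_k(-L)=\gamma_k(a)$.

We verify the hypothesis of Lemma \ref{reduce} for the curve $f_q$, using a continuous form of the symmetrization argument of Zykov and Bollob\'as \cite{Bol}. Given $f$ and $\varepsilon>0$, join $f$ to a finite graph by a segment on which $L\le L(f)+\varepsilon$. Now vary the vertex weights $x$ of this graph in the simplex, where $L$ is a multilinear polynomial. In the component of $\{x:L\le L(f)+\varepsilon\}$ containing the uniform weights, choose a minimizer of $L$ with smallest support.

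Transfer weight between two vertices $i,j$ of this support. If they are nonadjacent, $L$ is affine along the transfer, hence constant by minimality, and the support can be reduced. So the support is a clique, and along the transfer $L=A+Bx_ix_j$ for constants $A,B$. If $x_i\ne x_j$, minimality forces $B=0$, and again the support can be reduced. The minimizer is therefore a Tur\'an graphon.

Letting $\varepsilon\to0$ and intersecting the nested components, we find that the component $\cC$ of $f$ in $\{L\le L(f)\}$ meets the compact curve $\{f_q\}$. The edge densities occurring in $\cC$ form an interval, and by Razborov's theorem $L(f_q)\le L(f)$ for all $q$ in this interval. So $\cC$ contains the whole corresponding arc, as required.

It remains to study $L$ on the curve. Put $s=1+a/3$. Between $f^{K_r}$ and $f^{K_{r+1}}$ there are $r$ classes of size $x$ and one of size $y=1-rx\le x$. There
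\[
L=1+a+r(2x^3-3sx^2)+(2y^3-3sy^2),\qquad \frac{dL}{dx}=6r(x-y)(x+y-s).
\]
Along this arc $x$ decreases, and $x+y$ moves monotonically from $1/r$ to $2/(r+1)$. Thus $L$ increases while $x+y<s$ and decreases while $x+y>s$. If $s\notin(0,1)$, then $L$ is monotone on the whole curve and all depths vanish.

If $0<s<1$, the local minima are exactly the $f^{K_r}$ with $1/s<r<2/s$. The values $L(f^{K_r})=1+a+2/r^2-3s/r$ decrease strictly up to $r_*$ and are nondecreasing afterwards. An interior maximum of the $r$th arc occurs at
\[
x=\frac{1-s}{r-1},\qquad y=\frac{rs-1}{r-1}.
\]
Substitution shows that the first expression in \eqref{depths} is the height above $f^{K_r}$ of the maximum on its right. The second is the height of the maximum on its left.

Each $\gamma$-well on the curve contains the $\gamma$-well of its leftmost minimizer of $L$. A local minimum $f^{K_r}$ is the leftmost minimizer in its own $\gamma$-well exactly when $r=r_*$ or $\gamma<D_r(a)$, and these wells are disjoint. The largest number of disjoint $\gamma$-wells is therefore $1+\#\{r:D_r(a)>\gamma\}$. This gives $\Gamma_k(-L)=\gamma_k(a)$.

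At $a=a_j$ we have $s=(4j+6)/(3(j+1)(j+2))$ and $r_*=j+1$, and $D_{j+2}$ has the stated value. The second expression in \eqref{depths} decreases in $r$. At $r=j+1$ the first expression equals $D_{j+2}$, because the two ground states have the same energy. It is increasing in $r$ when $r\ge2$ and $1<rs<4/3$: the logarithmic derivative of $(s-1/r)^2/(r-1)^2$ exceeds $6/r-2/(r-1)>0$, and the remaining factor is positive and increasing. Since $(j+1)s<4/3$, the largest depth is $D_{j+2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{broken}]
We use a spectral estimate of the kind introduced by Radin and Sadun \cite{RS}. Let $u\in(0,1)$ maximize $F$ among constants, and put $\Delta=f-u$. The terms linear in $\Delta$ cancel. Since $I''\ge2$ and $\beta_2<0$,
\[
F(f)-F(u)\le-\|\Delta\|_2^2+\beta_2\big(3u\,t(K_{1,2},\Delta)+t(K_3,\Delta)\big)\le-\|\Delta\|_2^2\big(1-|\beta_2|\,\|\Delta\|_{\rm op}\big).
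\]
A nonconstant maximizer therefore has $\|\Delta\|_{\rm op}\ge1/|\beta_2|$. On the set where $\|\Delta\|_{\rm op}=1/(2|\beta_2|)$, we have $F\le F(u)-1/(8\beta_2^2)$. The operator norm of $f-u$ is continuous on $\W$. So for $\gamma<1/(8\beta_2^2)$, the $\gamma$-wells of $u$ and of the maximizer are disjoint.
\end{proof}

\subsection{The free energy of a matrix}

For symmetric matrices with zero diagonal, write $\langle X,Y\rangle=\sum_eX_eY_e$ and $|X|^2=\langle X,X\rangle$. Write $\|X\|$ for the operator norm, so that $\|X\|\le\sqrt2|X|$. We use two standard facts \cite[Section 4.4]{Ver}. First, there is a set $\mathcal N$ of at most $9^n$ unit vectors such that $\|X\|\le2\max_{z\in\mathcal N}|z^\top Xz|$ for all symmetric $X$. Second, if the $X_e$ are independent, centered and bounded by one in absolute value, then
\begin{equation}\label{wigner}
\E\|X\|^2\le Cn.
\end{equation}

For $M\in\cM_n$, let $\nu_M$ be the product measure on $\cG_n$ with mean $M$, and put
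\[
\cH(M)=n^2T(f^M),\qquad S(M)=-2\sum_eI(M_e),\qquad \Phi(M)=\cH(M)+S(M)=n^2F(f^M).
\]
Let $h=\nabla\cH$, and define
\[
\Psi(M)_e=\frac1{1+\exp(-h(M)_e)},\qquad d(M)=|\Psi(M)-M|.
\]
The critical points of $\Phi$ are the zeros of $d$. For $A\subset\cG_n$, put $w(A)=\sum_{G\in A}e^{\cH(G)}$ and $Z=w(\cG_n)$, so that $\mu=w/Z$.

Counting the free vertices of a homomorphism shows that $|h_e|\le C$ and
\begin{equation}\label{entries}
\Big|\frac{\partial^2\cH}{\partial M_e\partial M_{e'}}\Big|\le\begin{cases}C/n&\text{if }e\cap e'\ne\emptyset,\\ C/n^2&\text{otherwise.}\end{cases}
\end{equation}
Hence $\partial_e\cH(G)=h(G)_e+O(1/n)$ and $p_e(G)=\Psi(G)_e+O(1/n)$. Both $p_e$ and $\Psi_e$ lie in $[c,1-c]$. Also $\E_{\nu_M}\cH=\cH(M)+O(n)$, since only noninjective maps contribute to the difference.

\begin{lemma}\label{hess}
For $M\in\cM_n$ and symmetric $A,B$ with zero diagonal, $|D^2\cH(M)[A,B]|\le C\|A\|\,|B|$. Consequently, with $\|\cdot\|_{\rm tr}$ the trace norm,
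\begin{equation}\label{lip}
|h(X)-h(Y)|\le C\|X-Y\|,\qquad \|h(X)-h(Y)\|_{\rm tr}\le C|X-Y|\qquad(X,Y\in\cM_n).
\end{equation}
\end{lemma}

\begin{proof}
Each term of the second derivative places $A$ on an edge $ij$ of one of the graphs $H$, places $B$ on another edge $i'j'$, and places $M$ on the remaining edges. Since $H$ is simple, we may assume that $j'\notin\{i,j\}$. Fix the images $x_l$ of all vertices $l\ne i,j$. The sum over $x_i$ and $x_j$ has the form $u^\top Au'$, and the term is the average of this sum over the fixed images.

If $i'\in\{i,j\}$, the sum is at most $\sqrt n\,\|A\|$ times the Euclidean norm of row $x_{j'}$ of $B$. Otherwise it is at most $n\|A\|\,|B_{x_{i'}x_{j'}}|$. In both cases Cauchy--Schwarz bounds the average by $\sqrt2\|A\|\,|B|$.

The bounds \eqref{lip} follow by integration and duality. For the second, note that deleting the diagonal of a matrix at most doubles its operator norm.
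\end{proof}

\begin{lemma}\label{calc}
There is $\eta\in(0,1)$ such that the following hold.
\begin{enumerate}
\item For $0\le s\le\eta$, $\ \Phi(M+s(\Psi(M)-M))\ge\Phi(M)+s\,d(M)^2$.
\item If $M_s=(1-s)M_0+sM_1$ with $0\le s\le1$, and $\Delta=M_1-M_0$, then
\[
\Phi(M_s)\ge(1-s)\Phi(M_0)+s\Phi(M_1)+s(1-s)\big(|\Delta|^2-C\|\Delta\|^2\big).
\]
\item If $M=\Psi(G)$, then $\Phi(X)\le\Phi(M)+C\|G-M\|^2+C\|X-M\|^2$ for all $X\in\cM_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $X\mapsto\langle h(M),X\rangle+S(X)$ has Hessian at most $-4$ and is maximized at $\Psi(M)$. By concavity it gains at least $2s\,d(M)^2$ in the step of part 1. The Taylor remainder of $\cH$ is at most $Cs^2d(M)^2$, which proves part 1.

By Lemma \ref{hess}, the second derivative of $\Phi$ in a direction $\Delta$ is at most
\[
C\|\Delta\|\,|\Delta|-4|\Delta|^2\le C\|\Delta\|^2-2|\Delta|^2 .
\]
This gives part 2. It also gives part 3, because there $\nabla\Phi(M)=h(M)-h(G)$ has norm at most $C\|G-M\|$.
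\end{proof}

We write $M^+=M+\eta(\Psi(M)-M)$. The next lemma is the dimension bound mentioned in the introduction.

\begin{lemma}\label{cover}
For every $R\ge1$, the set $\{M:d(M)\le R\}$ can be partitioned into at most $e^{Cn\log n}$ cells of diameter at most $4R$ in the norm $|\cdot|$. The constant $C$ does not depend on $R$.
\end{lemma}

\begin{proof}
Consider a subset of diameter at most $D$. By \eqref{lip}, its image under $h$ lies in a trace norm ball of radius $CD$. A symmetric matrix of trace norm at most $CD$ is within Frobenius distance $CD/\sqrt l$ of the part given by its $l$ eigenvalues of largest modulus. Take $l$ to be a large constant, and discretize these eigenvalues and their eigenvectors. This splits the image into $e^{Cn}$ pieces of diameter at most $D$.

The logistic function is $\frac14$-Lipschitz, so the corresponding pieces of the original subset have diameter at most $D/4+2R$. Start from $D=n$ and repeat $\lceil\log n\rceil$ times.
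\end{proof}

\subsection{Comparison with product measures}

For a law $\rho$ on $\cG_n$ with Shannon entropy $\Ent(\rho)$, put $\Lambda(\rho)=\E_\rho\cH+\Ent(\rho)$. Thus $\Lambda(\mu(\cdot\mid A))=\log w(A)$. Lemmas \ref{mf} and \ref{local} are mean-field bounds in the spirit of \cite{CDe,EG}, localized in the operator norm.

\begin{lemma}\label{typical}
For every $M\in\cM_n$, the set
\[
\cT_M=\{G:\nu_M(G)\le\exp(\cH(G)-\Phi(M)+n\log n)\}
\]
has $\nu_M$-probability at least $1-n^{-3}$.
\end{lemma}

\begin{proof}
Under $\nu_M$, the variable $\cH(G)-\log\nu_M(G)$ has mean $\Phi(M)+O(n)$. Its first term has bounded differences. Its second term is a sum of $N$ independent nonnegative variables with bounded second moments. Each term therefore falls below its mean by $t$ with probability at most $e^{-ct^2/n^2}$. Take $t=\frac13n\log n$.
\end{proof}

\begin{lemma}\label{mf}
If $\rho$ has mean $M$, then $\Lambda(\rho)\le\Phi(M)+C\,\E_\rho\|G-M\|^2+Cn$.
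\end{lemma}

\begin{proof}
The relative entropy of $\rho$ with respect to $\nu_M$ is $D=S(M)-\Ent(\rho)$. Take $G\sim\rho$, $G'\sim\nu_M$ and uniform times $\tau_e\in[0,1]$, all independent. Let $X^s_e$ equal $G_e$ if $\tau_e\le s$, and $G'_e$ otherwise. Let $m^s_e$ be the conditional mean of $G_e$ given $(\tau_{e'},X^s_{e'})_{e'\ne e}$. The chain rule for relative entropy, applied in the order of the times, and Pinsker's inequality give
\[
2\int_0^1\E|m^s-M|^2\,ds\le D .
\]
The function $\partial_e\cH$ does not depend on the coordinate $e$, and $\E m^s_e=M_e$. Therefore
\begin{align*}
\frac d{ds}\E\cH(X^s)&=\sum_e\E\big[(m^s_e-M_e)(\partial_e\cH(X^s)-h(M)_e)\big]\\
&\le2\,\E|m^s-M|^2+C\,\E\|X^s-M\|^2+C,
\end{align*}
by \eqref{lip}. Given $G$, the matrix $X^s$ has independent entries and mean $M+s(G-M)$. So \eqref{wigner} gives $\E\|X^s-M\|^2\le2\,\E\|G-M\|^2+Cn$. Integrating in $s$, we obtain
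\[
\E_\rho\cH\le\cH(M)+D+C\,\E\|G-M\|^2+Cn,
\]
which is the claim.
\end{proof}

\begin{lemma}\label{local}
Let $\varepsilon>0$, let $A\subset\cG_n$ be nonempty, and let $M_0\in\cM_n$. There are $G\in A$ and $M\in\cM_n$ with
\[
\|G-M\|^2\le C_\varepsilon n,\qquad \log w(A)\le\Phi(M)+\varepsilon|M-M_0|^2+C_\varepsilon n .
\]
\end{lemma}

\begin{proof}
Choose a law $\rho$ on $A$, with mean $M$, that maximizes $\Lambda(\rho)+\varepsilon|M-M_0|^2$. The maximum is at least $\log w(A)$. Give each $G$ a label $J$ consisting of the integer $\lfloor\|G-M\|\rfloor$, a vector $z\in\mathcal N$ and a sign, chosen so that $\pm z^\top(G-M)z\ge\frac12\|G-M\|$. There are at most $e^{Cn}$ labels.

Let $\rho_J$ be the conditional law given $J$, and let $M_J$ be its mean. Then
\[
\E\Lambda(\rho_J)\ge\Lambda(\rho)-Cn,\qquad \E|M_J-M_0|^2=|M-M_0|^2+\E|M_J-M|^2 .
\]
Maximality of $\rho$ gives $\varepsilon\,\E|M_J-M|^2\le Cn$. By the choice of labels, $\|M_J-M\|\ge\frac12\lfloor\|G-M\|\rfloor$. Hence $\E_\rho\|G-M\|^2\le C_\varepsilon n$, and both conclusions follow, the second from Lemma \ref{mf}.
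\end{proof}

\subsection{Wells produce small eigenvalues}

We assign a height to every graph by
\[
\Theta(G)=\max_{M\in\cM_n}\Phi_G(M),\qquad \Phi_G(M)=\Phi(M)+\kappa\,d(M)^2-K\|G-M\|^2 .
\]
The term $\kappa\,d(M)^2$ pays for the large number of matrices that are far from critical, and it is recovered by the ascent step $M\mapsto M^+$. Note that
\begin{equation}\label{flip}
|\Phi_G(M)-\Phi_{G'}(M)|\le2Kn\|G-G'\| .
\end{equation}

\begin{lemma}\label{height}
The constants $\kappa,K>0$ can be chosen so that the following hold for every $\ell$.
\begin{enumerate}
\item If $\Phi_G(M_0)\ge\ell$ and $\Phi_G(M_1)\ge\ell$, then $M_0^+$ and $M_1^+$ are joined by a path in $\{\Phi\ge\ell\}$.
\item $w(\{\Theta\le\ell\})\le\exp(\ell+Cn\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{calc}(2). Since $d$ is Lipschitz,
\[
(1-s)d(M_0)^2+s\,d(M_1)^2\le2d(M_s)^2+Cs(1-s)|\Delta|^2 .
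\]
By the triangle inequality,
\[
s(1-s)\|\Delta\|^2\le(1-s)\|G-M_0\|^2+s\|G-M_1\|^2 .
\]
For $\kappa$ small and $K$ large, Lemma \ref{calc} therefore gives
\[
\Phi(M_s^+)\ge\Phi(M_s)+\eta\,d(M_s)^2\ge(1-s)\Phi_G(M_0)+s\Phi_G(M_1).
\]
This proves part 1.

For part 2, first sort the graphs with $\Theta\le\ell$ by the value of $R=1+\lfloor\|G-\Psi(G)\|\rfloor$. By \eqref{lip}, $d(\Psi(G))\le CR$. Lemma \ref{cover} now splits $\{\Theta\le\ell\}$ into $e^{Cn\log n}$ classes. On each class $A$, the value of $R$ is constant and $|\Psi(G)-M_0|\le CR$ for a fixed $M_0$.

Take $G\in A$ and $M$ from Lemma \ref{local}. Then $|\Psi(M)-\Psi(G)|\le C_\varepsilon\sqrt n$, so $R\le\sqrt2\,d(M)+C_\varepsilon\sqrt n$. It follows that
\[
|M-M_0|\le d(M)+|\Psi(M)-\Psi(G)|+CR\le C'd(M)+C_\varepsilon\sqrt n,
\]
where $C'$ does not depend on $\varepsilon$. Fix $\varepsilon=\kappa/(2C'^2)$. Then $\log w(A)\le\Phi_G(M)+Cn\le\ell+Cn$. Summing over the classes proves part 2.
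\end{proof}

\begin{proposition}\label{upper}
$\lambda_k\le\exp(-\Gamma_kn^2+Cn\log n)$.
\end{proposition}

\begin{proof}
Since $\lambda_k\le N$, we may assume that $\Gamma_k>0$. Put $\gamma=\Gamma_k-1/n$. Choose graphons $f^{(0)},\dots,f^{(k)}$ with disjoint $\gamma$-wells $\cC_0,\dots,\cC_k$, and let $\ell_i=n^2(F(f^{(i)})-\gamma)$. Define
\[
A_i=\{G:\text{ there is }M\text{ with }\Phi_G(M)\ge\ell_i\text{ and }f^{M^+}\in\cC_i\}.
\]
These sets are disjoint. Indeed, if $G\in A_i\cap A_j$ and $\ell_j\le\ell_i$, then Lemma \ref{height}(1) at level $\ell_j$ shows that $\cC_j$ meets $\cC_i$.

Suppose that $G\in A_i$ and $\Theta(G)>\ell_i+2Kn$. A maximizer $M$ of $\Phi_G$ has $f^{M^+}\in\cC_i$, by Lemma \ref{height}(1). By \eqref{flip}, the same $M$ places every neighbor of $G$ in $A_i$. Lemma \ref{height}(2) thus gives
\[
Z\,\cE(1_{A_i})\le\exp(\ell_i+Cn\log n).
\]

We next bound $w(A_i)$ from below. For uniform $x$, the variable $\Phi(f^{(i)}[x])$ has mean $n^2F(f^{(i)})+O(n)$ and is bounded by $Cn^2$. It therefore exceeds $n^2F(f^{(i)})-Cn$ with probability at least $c/n$. By \eqref{sampling}, there is a matrix $M$ with
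\[
\Phi(M)\ge n^2F(f^{(i)})-Cn,\qquad \delta_\square(f^M,f^{(i)})\le20/\sqrt{\log n}.
\]
Since $\gamma$ is bounded away from zero, \eqref{cutseg} gives $f^M\in\cC_i$, and Lemma \ref{calc}(1) gives $f^{M^+}\in\cC_i$. Every $G$ with $\|G-M\|^2\le Cn$ therefore belongs to $A_i$, and $\nu_M(A_i)\ge3/4$ by \eqref{wigner}. Lemma \ref{typical} now yields
\[
w(A_i)\ge\exp(n^2F(f^{(i)})-Cn\log n).
\]
The $k+1$ indicators are orthogonal, and each has Rayleigh quotient at most $\exp(-\gamma n^2+Cn\log n)$. The min-max principle completes the proof.
\end{proof}

\subsection{From graphon paths to short matrix paths}

For the reverse inequality, we must turn a connected set of graphons into a path of matrices. Uniform sampling can cause fluctuations of order $n^{3/2}$ in $\Phi$, which is too much. We compensate by tilting the law of the sampled vertices.

Fix a graphon $f$, and let $\pi_0$ be Lebesgue measure on $[0,1]$. For some $m\ge2$ depending only on the model, $F(f)=\int Q\,d\pi_0^{\otimes m}$. Here $Q$ is obtained by symmetrizing the integrands in the definition of $F$, and $|Q|\le C$. For a probability measure $\pi$ on $[0,1]$, put
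\[
F_\pi=\int Q\,d\pi^{\otimes m},\qquad \varphi_\pi(z)=m\int Q(z,\cdot)\,d\pi^{\otimes(m-1)}.
\]
Let $\varphi=\varphi_{\pi_0}-\int\varphi_{\pi_0}\,d\pi_0$ and $\pi_s=(1+s\theta\varphi)\pi_0$, where $\theta>0$ is a small constant. Let $P_{f,s}$ be the law of $x\in[0,1]^n$ with independent coordinates, where $x_i$ is drawn from $\pi_1$ with probability $s$ and is otherwise uniform on $((i-1)/n,i/n)$. The average of its marginals is $\pi_s$.

\begin{lemma}\label{tilt}
Suppose that $s=1$, or that $0\le s\le1$ and $f=f^M$ for some $M\in\cM_n$. Then $\Phi(f[x])\ge n^2F(f)-Cn\log n$ with $P_{f,s}$-probability at least $1-n^{-3}$.
\end{lemma}

\begin{proof}
Put $v=\int\varphi^2\,d\pi_0$. The total variation norm of $\pi_s-\pi_0$ is at most $s\theta\sqrt v$. Hence, for small $\theta$,
\[
F_{\pi_s}=F(f)+s\theta v+O(s^2\theta^2v)\ge F(f)+\tfrac12s\theta v,\qquad \sup|\varphi_{\pi_s}-\varphi_{\pi_0}|\le C\sqrt v .
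\]
Let $\pi_x$ be the empirical measure of $x$, and let $Y=nF_{\pi_x}$. Then $\Phi(f[x])=nY+O(n)$ and $\E Y=nF_{\pi_s}+O(1)$. Write $Y=Y_1+Y_2$, where $Y_1=\sum_i\varphi_{\pi_s}(x_i)$.

The variance of $Y_1$ is at most $Csnv$. This is immediate for $s=1$. For $f=f^M$ it holds because $\varphi_{\pi_s}$ is constant on each of the $n$ intervals. By Bernstein's inequality, with probability at least $1-n^{-4}$,
\[
\E Y_1-Y_1\le C\sqrt{snv\log n}+C\log n\le\tfrac12s\theta nv+C\log n .
\]

Replacing $x_i$ by an independent copy $x_i'$ changes $Y$ by $\varphi^{(i)}(x_i')-\varphi^{(i)}(x_i)+O(1/n)$, where $\varphi^{(i)}$ is $\varphi_\pi$ for the empirical measure $\pi$ of the other points. For each fixed $z$, the variable $\varphi^{(i)}(z)$ has mean $\varphi_{\pi_s}(z)+O(1/n)$ and differences bounded by $C/n$. The resulting change in $Y_2$ therefore has $L^q$ norm at most $C\sqrt{q/n}$ for $q\ge2$. The same bound then holds for the Doob martingale differences $D_i$ of $Y_2$.

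The martingale inequality $\|\sum D_i\|_q^2\le(q-1)\sum\|D_i\|_q^2$ of \cite{Rio} gives $\|Y_2-\E Y_2\|_q\le Cq$. Taking $q=4\log n$, we get $|Y_2-\E Y_2|\le C\log n$ with probability at least $1-n^{-4}$. Together these estimates give $Y\ge nF(f)-C\log n$.
\end{proof}

\begin{lemma}\label{path}
Suppose that $f^M$ and $f^{M'}$ lie in the same component of $\{n^2F\ge\ell\}$. Then there are matrices $M=M_0,M_1,\dots,M_L=M'$ in $\cM_n$ with
\[
L\le e^{Cn\log n},\qquad |M_{j+1}-M_j|\le n^{-2},\qquad \Phi(M_j)\ge\ell-Cn\log n .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: existence of a path.} By connectedness, a finite chain in $\{n^2F\ge\ell\}$ joins $f^M$ to $f^{M'}$ with consecutive cut distances less than $1/n$. Rearrange its members successively by measure preserving bijections, so that consecutive cut norms are less than $1/n$, and join them by segments. By \eqref{cutseg}, $n^2F\ge\ell-Cn$ on these segments.

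Consider the following family of pairs $(f,s)$. Keep $f=f^M$ and raise $s$ from $0$ to $1$. Then follow the segments with $s=1$. Finally keep $f=f^{M'}$ and lower $s$ to $0$. For $s=1$, the law of $f[x]$ is unaffected by rearranging $f$. The random matrix $f[x]$ equals $M$ at the start and $M'$ at the end. By Lemma \ref{tilt}, throughout the family we have $\Phi(f[x])\ge\ell-C_1n\log n$ with probability at least $1-n^{-3}$.

Let $\mathcal D=\{\Phi>\ell-(C_1+1)n\log n\}$, a relatively open subset of $\cM_n$. Take independent $x,x'\sim P_{f,s}$, and pass from $x$ to $x'$ one coordinate at a time. Every intermediate point has law $P_{f,s}$. Consecutive matrices differ in one row and column, so $\Phi$ varies by at most $Cn$ on the segment between them. Thus $f[x]$ and $f[x']$ lie in the same component of $\mathcal D$ with probability at least $0.9$. It follows that a single component of $\mathcal D$ has probability at least $0.9$.

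This component is locally constant along the family. Indeed, for nearby parameters the points $x$ can be coupled to agree with probability close to one, and the two matrices are then uniformly close. Hence $M$ and $M'$ are joined by a path in $\mathcal D$.

\emph{Step 2: shortening the path.} Take finitely many points $X_1,X_2,\dots$ along this path, with consecutive distances at most one. From $X_j$, iterate $X\mapsto X^+$ until reaching a point $X_j^*$ with $d(X_j^*)\le\sqrt n$. Each step increases $\Phi$ by at least $\eta n$, so there are at most $Cn$ steps. The point $X_j^*$ lies in one of the cells of Lemma \ref{cover} with $R=\sqrt n$.

When at $X_j$, let $j'$ be the last index for which $X_{j'}^*$ lies in the same cell as $X_j^*$. Travel along the route $X_j\to X_j^*\to X_{j'}^*\to X_{j'}$, and continue to $X_{j'+1}$ unless the end has been reached. Each cell is used at most once, and each round consists of at most $Cn$ segments of length at most $n$. By parts 1 and 2 of Lemma \ref{calc}, the new path loses at most a further $Cn$ in height. Subdividing its segments proves the lemma.
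\end{proof}

\subsection{Small eigenvalues produce wells}

The next lemma shows that a function of very small energy is bounded away from zero on most of a product measure with large free energy. Laws with small Dirichlet form are studied in \cite{LMRRW} as locally stationary distributions. Step 1 adapts Chatterjee's method of exchangeable pairs \cite{Cha}.

\begin{lemma}\label{trap}
There is a constant $C_0$ with the following property. Let $g:\cG_n\to[0,1]$ satisfy $\alpha=\mu(g=1)>0$ and $\cE(g)\le\alpha\,e^{-2C_0n\log n}$. Then there is $M\in\cM_n$ with
\[
\Phi(M)\ge\log(Z\alpha)-Cn\log n,\qquad \nu_M(g\ge1/4)\ge3/4 .
\]
\end{lemma}

\begin{proof}
We will choose $C_0\ge1$ at the end; the other constants do not depend on it. Put $\varepsilon=e^{-C_0n\log n}$, $u=(2g-1)_+$ and $\rho=u^2\mu/\E_\mu u^2$. Then $\rho\le\mu/\alpha$, and $\rho$ is supported on $\{g>1/2\}$. By Cauchy--Schwarz, resampling any one pair changes $\rho$ in total variation by at most $(\cE(u)/\E_\mu u^2)^{1/2}\le2\varepsilon$.

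\emph{Step 1: most graphs under $\rho$ are nearly critical.} For $z\in\mathcal N$ and a choice of sign, put $b_{ij}=\pm z_iz_j$ and $\xi(G)=\langle b,p(G)-G\rangle$. We have $|b|\le1$. By \eqref{entries} and the Schur test, $\sum_e(\partial_e\xi)^2\le C$. Let
\[
y=\exp\big(\sqrt n\min\{\xi,K_1\sqrt n\}\big)
\]
for a constant $K_1$ chosen below. After the pair $e$ has been resampled,
\[
\big|\E[(p_e-G_e)y]\big|=\big|\E[p_e(1-p_e)\partial_ey]\big|\le\sqrt n\,\E\big[|\partial_e\xi|\,y\big],
\]
where we used $|e^s-e^t|\le|s-t|(e^s+e^t)$. Multiply by $|b_e|$, return to $\rho$, and sum over $e$. The total error is at most $Cn^3\varepsilon e^{K_1n}\le1$, so
\[
\E_\rho[(\xi-C_2\sqrt n)\,y]\le1,
\]
with $C_2$ independent of $K_1$. Take $K_1=C_2+5$. The integrand is always at least $-e^{C_2n}$, and it is at least $e^{K_1n}$ when $\xi\ge K_1\sqrt n$. So $\rho(\xi\ge K_1\sqrt n)\le2e^{-5n}$. A union bound over $\mathcal N$ and the two signs shows that $\|G-\Psi(G)\|\le C\sqrt n$ with $\rho$-probability $1-o(1)$.

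\emph{Step 2: choice of $M$.} Let $(G_t)$ be the continuous time dynamics, let $\tau=3\log n$, and put $q(G)=\PR_G(g(G_\tau)<1/4)$. Then
\[
\E_\rho q\le\frac{16}\alpha\,\E_\mu\big(g(G_\tau)-g(G_0)\big)^2\le\frac{32\tau}\alpha\,\cE(g)\le32\tau\varepsilon^2 .
\]
The set $B=\{G:\|G-\Psi(G)\|\le C\sqrt n,\ q(G)\le\varepsilon\}$ therefore has $\rho(B)\ge1/2$. Hence $w(B)\ge Z\alpha/2$.

On $B$ we have $d(\Psi(G))\le C\sqrt n$. By Lemma \ref{cover}, there is $A\subset B$ such that $w(A)\ge Z\alpha\,e^{-Cn\log n}$ and $\Psi(A)$ has diameter at most $C\sqrt n$. Fix $G\in A$ and put $M=\Psi(G)$. All graphs in $A$, and all their convex combinations, are within $C\sqrt n$ of $M$ in operator norm. Lemma \ref{mf} applied to $\mu(\cdot\mid A)$, followed by Lemma \ref{calc}(3), gives $\log w(A)\le\Phi(M)+Cn$. This is the first conclusion.

\emph{Step 3: comparison with independent edges.} Let $(X_t)$ start from $G$ and resample each pair $e$ at rate one from the Bernoulli law with mean $M_e$. Its entries are independent, and its mean lies on the segment from $G$ to $M$. By \eqref{wigner}, $\E\|X_t-G\|^2\le Cn$.

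All flip rates of both processes lie in $[c,1]$. The relative entropy of the law of $(X_t)_{t\le\tau}$ with respect to that of the Glauber dynamics started from $G$ is therefore at most
\[
C\int_0^\tau\E|M-p(X_t)|^2\,dt\le C\int_0^\tau\big(\E\|G-X_t\|^2+1\big)\,dt\le Cn\log n .
\]
Since $q(G)\le\varepsilon$, the entropy inequality gives
\[
\PR(g(X_\tau)<1/4)\le\frac{Cn\log n+\log2}{\log(1/\varepsilon)}\le\frac18
\]
once $C_0$ is large. The law of $X_\tau$ is within $Ne^{-\tau}\le1/n$ of $\nu_M$ in total variation. This proves the second conclusion.
\end{proof}

\begin{proposition}\label{lower}
$\lambda_k\ge\exp(-\Gamma_kn^2-Cn\log n)$.
\end{proposition}

\begin{proof}
Lee, Oveis Gharan and Trevisan \cite{LGT} proved that every finite weighted graph carries $k+1$ nonzero functions with disjoint supports, whose Rayleigh quotients are at most $C(k+1)^6$ times the $(k+1)$st smallest eigenvalue of the normalized Laplacian. Apply this to $\cG_n$ with the edge weights of $\cE$. The weighted degree of $G$ lies between $cN\mu(G)$ and $N\mu(G)$. So we obtain functions $u_0,\dots,u_k$ with disjoint supports and $\cE(u_i)\le C\lambda_k\E_\mu u_i^2$.

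For $l\in\mathbb Z$, the truncations $g_{i,l}=\min\{(2^{-l}|u_i|-1)_+,1\}$ satisfy
\[
\sum_l4^l\cE(g_{i,l})\le\cE(u_i),\qquad \sum_l4^l\mu(g_{i,l}=1)\ge\tfrac1{16}\E_\mu u_i^2 .
\]
For each $i$, one of them, say $g_i$, therefore has $\alpha_i=\mu(g_i=1)>0$ and
\begin{equation}\label{ray}
\cE(g_i)\le C\lambda_k\alpha_i .
\end{equation}
We may assume that $C\lambda_k\le e^{-2C_0n\log n}$, since otherwise there is nothing to prove. Lemma \ref{trap} then provides matrices $M^{(0)},\dots,M^{(k)}$.

By the definition of $\Gamma_k$, two of their graphons, with indices $i\ne j$, have intersecting $(\Gamma_k+1/n)$-wells. Assume that $\alpha_i\le\alpha_j$. Lemma \ref{path} joins $M^{(i)}$ to $M^{(j)}$ by $L\le e^{Cn\log n}$ steps of length at most $n^{-2}$, through matrices $X$ with
\[
\Phi(X)\ge\log(Z\alpha_i)-\Gamma_kn^2-Cn\log n .
\]
For each such $X$ we have $\nu_X\le R\mu$ on $\cT_X$, where $R=\alpha_i^{-1}\exp(\Gamma_kn^2+Cn\log n)$.

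Take independent $G,G'\sim\nu_X$, and pass from one to the other one pair at a time. Each intermediate graph has law $\nu_X$. By Lemma \ref{typical}, the event $\Omega$ that all of them lie in $\cT_X$ has probability at least $1-1/n$. Moreover,
\[
\E\big[(g_i(G)-g_i(G'))^2\,1_\Omega\big]\le N\sum_e\E_{\nu_X}\big[(\partial_eg_i)^2\,1_{\cT_X}\big]\le CNR\,\cE(g_i).
\]
By Markov's inequality, there is a number $c_X$ with $\nu_X(|g_i-c_X|\le\delta)\ge0.9$, where $\delta^2=CNR\,\cE(g_i)$ for a larger $C$.

Consecutive product measures on the path are within $1/n$ in total variation, so consecutive values of $c_X$ differ by at most $2\delta$. At $M^{(i)}$ we have $c_X\ge1/4-\delta$. At $M^{(j)}$ we have $c_X\le\delta$, because $g_i$ vanishes wherever $g_j\ge1/4$. Hence $2(L+1)\delta\ge1/4$, which gives
\[
\cE(g_i)\ge\alpha_i\exp(-\Gamma_kn^2-Cn\log n).
\]
Comparison with \eqref{ray} completes the proof.
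\end{proof}

\begin{proof}[Proofs of Theorem \ref{main} and Corollary \ref{gap}]
The theorem follows from Propositions \ref{upper} and \ref{lower} and from \eqref{mix}. The dichotomy in the corollary then follows from Proposition \ref{basic}.

For the last statement of the corollary, use the sets $A_0$ and $A_1$ from Proposition \ref{upper} with $k=1$. One step of the chain changes the graph by $o(n)$ in operator norm. By \eqref{flip}, the chain can leave $A_i$ only from a graph with $\Theta\le\ell_i+o(n^2)$. Lemma \ref{height}(2) shows that both indicators have Rayleigh quotient at most $\exp(-\Gamma_1n^2+o(n^2))$.
\end{proof}

\subsection{Optimality of the error term}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put
\[
m(f)=2t(K_2,f)-1,\qquad v(f)=4\big(t(K_{1,2},f)-t(K_2,f)^2\big),\qquad T=m^3+\tfrac12(1-m^2)v .
\]
Up to an additive constant, $T$ has the required form. Let $J(u)=2I((1+u)/2)$, so that $J''\ge1$. The kernel $\Delta=2f-1-m$ has mean zero and satisfies $\|\Delta\|_2^2\ge2v$. Along the graphons $(1+m+s\Delta)/2$, $0\le s\le1$,
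\[
\frac{dF}{ds}=s(1-m^2)v-\frac12\iint\big(J'(m+s\Delta)-J'(m)\big)\Delta\le sv-\frac s2\|\Delta\|_2^2\le0 .
\]
So Lemma \ref{reduce} applies to the curve of constant graphons, on which $F$ equals $\chi(m)=m^3-J(m)/2$.

We have $\chi'(m)=3m^2-\frac12\operatorname{artanh}m$. This is positive for $m<0$ and at $m=1/2$, and $m^{-2}\operatorname{artanh}m$ is convex on $(0,1)$ and diverges at both ends. Hence $\chi$ has a local maximum at $0$, a local minimum at some $m_1>0$, and one further local maximum. The last is the global maximum, since $\chi(1)>\chi(0)$. Therefore $\Gamma_1=\chi(0)-\chi(m_1)$.

Let $A=\{G:m(G)\le m_1\}$, and let $\partial A$ consist of its graphs with the largest number of edges. By \cite{CD}, $\mu(A)\to0$. Hence $\lambda_1\le2N\,w(\partial A)/w(A)$.

Put $\sigma_e=2G_e-1$, and let $\zeta$ be a standard Gaussian vector in the hyperplane $\sum_i\zeta_i=0$ of $\mathbb R^n$. For $0\le\alpha\le1$,
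\begin{equation}\label{gauss}
\exp\big(\tfrac12\alpha n^2v(G)\big)=\E_\zeta\exp\Big(\sqrt{\alpha/n}\,\sum_{i<j}\sigma_{ij}(\zeta_i+\zeta_j)\Big).
\end{equation}
Note also that $\sum_{i<j}(\zeta_i+\zeta_j)=0$ and $\sum_{i<j}(\zeta_i+\zeta_j)^2=(n-2)\sum_i\zeta_i^2$.

On $\partial A$ we have $m=m_1+O(n^{-2})$. Take $\alpha=1-m^2$, and let $G$ be an Erd\H os--R\'enyi graph whose expected number of edges is that of the graphs in $\partial A$. Each of these graphs has probability $\exp(\frac12n^2J(m_1)+O(n))$. By Hoeffding's lemma, the expectation of \eqref{gauss} is at most $(1-\alpha)^{-n/2}\le e^{Cn}$. Thus
\[
w(\partial A)\le\exp(n^2\chi(m_1)+Cn).
\]

For a lower bound on $w(A)$, restrict to the graphs with $|m|\le n^{-1/2}$, where $\cH\ge\frac12n^2v-Cn$. Use \eqref{gauss} with $\alpha=1$, and restrict to $\max_i|\zeta_i|\le n^{1/4}$. Under the product law tilted by such a $\zeta$, the variable $m$ has mean $O(n^{-3/4})$ and standard deviation $O(1/n)$. The restriction on $m$ therefore costs at most a factor of two. The normalizing constant of the tilted law is
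\[
2^N\prod_{i<j}\cosh\frac{\zeta_i+\zeta_j}{\sqrt n}\ge2^N\exp\Big(\frac12\sum_i\zeta_i^2-Cn\Big),
\]
since $\log\cosh x\ge x^2/2-x^4/12$. This cancels the Gaussian density up to a factor $e^{Cn}$. The allowed values of $\zeta$ form a central section of a cube. By Brunn's theorem this is the largest of the parallel sections, so its volume is at least $n^{n/4}e^{-Cn}$. Consequently
\[
w(A)\ge\exp\big(n^2\chi(0)+\tfrac14n\log n-Cn\big),
\]
and the theorem follows.
\end{proof}

\end{document}
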